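# A Short Proof that Approximate Monotone Local Search Is Optimal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Esmer, Kulik, Marx, Neuen and Sharma [SODA 2024] determined how fast a $\beta$-approximation for a monotone subset minimization problem can be, given black-box $\alpha$-approximate extension algorithms with running times $c^k\cdot n^{O(1)}$. They proved that approximate monotone local search attains the optimal base $d$ in the running time $d^n\cdot n^{O(1)}$, that it can be derandomized, and that $d$ can be computed to any precision in polynomial time. We give a short proof of all three statements, for every $\beta\ge1$ and every finite list of extension algorithms. Both bounds on the running time follow from one application of Stirling's formula. The Hessian analysis behind the computation of $d$ is replaced by convex duality and the inequality $\sinh(\alpha x)\ge\alpha\sinh x$. For a single extension algorithm, the proof also gives
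$$d=1+\sup_{0<u<1}\frac{(1-u)\,(c\,u^{\beta-1}-u^{\alpha-1})}{c-u^{\alpha}}.$$

## 1 Introduction

Many NP-hard problems ask for a smallest subset of an $n$-element universe having a property that is preserved under adding elements. Vertex Cover and Feedback Vertex Set are typical examples. For such a problem one often knows a polynomial-time approximation, an exact parameterized algorithm, or a parameterized approximation. Each of these usually yields an *extension algorithm*: if a given set can be completed to a solution with $k$ more elements, it finds a completion with at most $\alpha k$ elements in time $c^k\cdot n^{O(1)}$. How fast can a $\beta$-approximate solution be found when these algorithms are the only access to the problem?

Fomin, Gaspers, Lokshtanov and Saurabh [FGLS19] introduced *monotone local search*, which samples a random set and passes it to the extension algorithm. For $\alpha=\beta=1$ they obtained the base $2-\frac1c$. Esmer, Kulik, Marx, Neuen and Sharma first treated the case $\alpha=\beta>1$ [EKMNS22], and then settled the general question [EKMNS24].

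> For every $\beta\ge 1$ and every finite list of extension algorithms, approximate monotone local search is optimal up to polynomial factors, and the base of its running time can be computed efficiently.

Most of the proof in [EKMNS24] is analytic. Its Section 6 converts a max-min expression involving hypergeometric tails into a continuous one. Its Section 7 proves that the inner minimum is concave, by computing a Hessian determinant and finding its sign at the minimizers. Both steps distinguish cases according to the order of $\alpha$ and $\beta$. We replace them by two short arguments that make no such distinction.

**Tables instead of tails.** We describe a solution $T$ and a sample $X$ by the $2\times2$ table of their intersection sizes. The approximation guarantee becomes one linear inequality, which stays true when $|T\setminus X|$ and $|X\setminus T|$ are rounded down. The exponent of the running time becomes a mutual information plus a linear term. A single estimate then serves both the upper and the lower bound.

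**Duality instead of the Hessian.** The resulting minimization is a rate-distortion problem. Rate-distortion functions need not be concave in the source distribution [Ahl90], so concavity requires a specific reason. We show that the dual of our problem maximizes a jointly concave function over a planar set $K$, and that $K$ is convex because one explicit function of one variable is convex.

**Earlier work.** The model, the algorithms and their correctness argument, the hard instances in the lower bound, and the plan of computing the base by nested convex optimization are due to [EKMNS24]. Counting by tables is the method of types [CK81]. The duality argument adapts the classical dual of the rate-distortion function [Gal68, Ber71, CB04], and Lemma 6.2 is an elementary one-dimensional case of convex optimization with inexact evaluations [GLS88]. Our contribution is this reformulation, the convex description of the dual, and the formula for $d$. Related work treats weighted problems [EKMNS23], parameterized running times [EK24] and sample-dependent running times [Gas26]. We know of no other proof of the theorems of [EKMNS24].

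No lemma of [EKMNS24] is used. Besides textbook facts and the minimax theorem, we cite only the construction of set-intersection families from [EKMNS22], which is a subroutine of the deterministic algorithm.

## 2 Our Results

We first recall the model and the algorithm, and state the three main results of [EKMNS24]. We then state the lemmas from which we derive them.

### 2.1 Computation Model

An instance consists of a universe $U$ of size $n$ and a family $\mathcal F\subseteq 2^U$ that contains $U$ and is closed under supersets. Let $\mathrm{opt}$ be the minimum size of a member of $\mathcal F$. An *$\ell$-extension* of $X\subseteq U$ is a set $Y$ with $|Y|\le\ell$ and $X\cup Y\in\mathcal F$.

An *$\alpha$-extension oracle* answers a query $(X,\ell)\in 2^U\times\mathbb N$ with a set $Y$ such that $X\cup Y\in\mathcal F$. If $X$ has an $\ell$-extension, then $|Y|\le\alpha\ell$ with probability at least $\frac12$ over random bits supplied with the query. For a *deterministic* oracle this holds with certainty.

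A *specification list* $\mathcal L$ is a finite non-empty set of pairs $(\alpha,c)$ with $\alpha,c\ge1$. An algorithm is given $U$ and one $\alpha$-extension oracle for each $(\alpha,c)\in\mathcal L$. It pays $c^\ell$ for a query $(X,\ell)$ to that oracle and $1$ for every other operation. Its *cost* is the largest total payment on universes of size at most $n$. It is a *$\beta$-approximation* if its output always lies in $\mathcal F$ and has size at most $\beta\cdot\mathrm{opt}$ with probability at least $\frac12$. Define
$$\mathsf{best}(\mathcal L,\beta)=\inf\{d\ge1 : \text{some $\beta$-approximation has cost } d^n\cdot n^{O(1)}\},$$
and write $\mathsf{best}(\alpha,c,\beta)$ when $\mathcal L=\{(\alpha,c)\}$.

We assume $n\ge2$. Except in Theorem 2.3, $\mathcal L$ and $\beta$ are fixed and hidden constants may depend on them. As in [EKMNS24], uniform sampling and arithmetic with these fixed parameters count as polynomial-time operations.

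### 2.2 Approximate Monotone Local Search

Let $0\le k\le n/\beta$ and $0\le t\le\beta k$ be integers. For a fixed $k$-set $T$ and a uniformly random $t$-set $X$, put
$$h_\alpha(k,t)=\Pr\Big[\,|T\setminus X|\le\tfrac{\beta k-t}{\alpha}\Big].$$

**Algorithm AMLS.** For $k=0,\dots,\lfloor n/\beta\rfloor$:

1. Choose $(\alpha,c)\in\mathcal L$ and $t$ with $h=h_\alpha(k,t)>0$ so as to minimize $c^{(\beta k-t)/\alpha}/h$. Call the minimum $W(k)$.
2. Repeat $2\lceil1/h\rceil$ times: draw a uniform $t$-set $X$, ask the chosen oracle the query $(X,\lfloor(\beta k-t)/\alpha\rfloor)$, and record $X\cup Y$, where $Y$ is the answer.

Output a smallest recorded set.

This is Algorithm 2 of [EKMNS24]. The condition $h>0$ is equivalent to $(\alpha-1)t\ge(\alpha-\beta)k$, which is the range of $t$ used there. The deterministic version, DetAMLS, is recalled in Section 4.2.

**Theorem 2.1 (randomized algorithm).** *For every $\mathcal L$ and $\beta\ge1$, AMLS is a $\beta$-approximation of cost $n^{O(1)}\cdot\mathsf{best}(\mathcal L,\beta)^n$. Every $\beta$-approximation has cost at least $n^{-O(1)}\cdot\mathsf{best}(\mathcal L,\beta)^n$, even if the oracles are deterministic.*

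**Theorem 2.2 (deterministic algorithm).** *For every $\mathcal L$ and $\beta\ge1$, given deterministic oracles, DetAMLS is a deterministic $\beta$-approximation of cost $2^{o(n)}\cdot\mathsf{best}(\mathcal L,\beta)^n$.*

**Theorem 2.3 (computing the base).** *Given rational $\mathcal L$, $\beta\ge1$ and $\varepsilon>0$, one can compute $\mathsf{best}(\mathcal L,\beta)$ with additive error at most $\varepsilon$ in time polynomial in the encoding length of the input.*

### 2.3 Optimality of the Algorithm

A *table* is a probability distribution $P=(P_{sx})$ on $\{0,1\}^2$. Its marginals are $P_{s\bullet}=P_{s0}+P_{s1}$ and $P_{\bullet x}=P_{0x}+P_{1x}$, and its *density* is $P_{1\bullet}$. The table of a pair $(T,X)$ of subsets of $U$ is the distribution of $(\mathbf 1_T(e),\mathbf 1_X(e))$ for a uniform $e\in U$. Thus $nP_{10}=|T\setminus X|$ and $nP_{01}=|X\setminus T|$.

For a given pair $(\alpha,c)$, define
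$$I(P)=\sum_{s,x}P_{sx}\ln\frac{P_{sx}}{P_{s\bullet}P_{\bullet x}},\qquad E(P)=I(P)+P_{10}\ln c,$$
$$D(P)=P_{01}+(\alpha-1)P_{10}-(\beta-1)P_{1\bullet}.$$
Terms with $P_{sx}=0$ are omitted from such sums. The mutual information $I$ lies in $[0,\ln2]$, and it is continuous and convex on the tables of any fixed density. For the table of $(T,X)$ we have
$$nD(P)=|X|+\alpha|T\setminus X|-\beta|T|.\tag{1}$$
So $D\le0$ says that an $\alpha$-approximate completion of $X$ fits into the budget $\beta|T|$. For $0\le\kappa\le1$, let
$$R_{\alpha,c}(\kappa)=\min\{E(P): P\text{ has density }\kappa,\ D(P)\le0\},\qquad \rho=\sup_{0<\kappa<1/\beta}\ \min_{(\alpha,c)\in\mathcal L}R_{\alpha,c}(\kappa).$$

The diagonal table (the case $X=T$) has $D\le 0$, so $0\le R_{\alpha,c}\le\ln2$ and $R_{\alpha,c}(0)=0$. The table with $P_{\bullet1}=1$ (the case $X=U$) has $E=0$ and $D=1-\beta\kappa$, so $R_{\alpha,c}(\kappa)=0$ for $\kappa\ge1/\beta$. Hence $\min_{\mathcal L}R_{\alpha,c}(\kappa)\le\rho$ for all $\kappa\in[0,1]$.

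**Lemma 2.4.** *AMLS is a $\beta$-approximation of cost $n^{O(1)}e^{\rho n}$. Given deterministic oracles, DetAMLS is a deterministic $\beta$-approximation of cost $2^{o(n)}e^{\rho n}$.*

**Lemma 2.5.** *Every $\beta$-approximation has cost at least $n^{-O(1)}e^{\rho n}$, even if the oracles are deterministic.*

These lemmas are proved in Sections 4 and 5. Together they give
$$\mathsf{best}(\mathcal L,\beta)=e^\rho,\tag{2}$$
and Theorems 2.1 and 2.2 follow.

### 2.4 Evaluating the Running Time

The minimum defining $R_{\alpha,c}(\kappa)$ is a convex program. The next lemma, proved in Section 6, shows that the maximization over $\kappa$ is one as well. Theorem 2.3 then follows by ternary search.

**Lemma 2.6.** *For all $\alpha,c,\beta\ge1$, the function $R_{\alpha,c}$ is concave on $(0,1/\beta)$.*

For a single oracle, the same argument leaves only one variable. Section 7 proves the following formula and uses it for the comparison with brute force.

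**Theorem 2.7.** *For all $\alpha,c,\beta\ge1$,*
$$\mathsf{best}(\alpha,c,\beta)=1+\sup_{0<u<1}\varphi(u),\qquad \varphi(u)=\frac{(1-u)(c\,u^{\beta-1}-u^{\alpha-1})}{c-u^\alpha}.$$

## 3 From Discrete to Continuous Optimization

Let $Q$ be the table of some pair of subsets of $U$. Fix one of the two sets, and draw the other uniformly among the sets of its size. Whichever set is fixed, the probability that the new pair has table $Q$ is
$$\pi(Q)=\frac{\prod_s(nQ_{s\bullet})!\ \prod_x(nQ_{\bullet x})!}{n!\ \prod_{s,x}(nQ_{sx})!}.$$

**Lemma 3.1.** *If $P$ is a table with $|P_{sx}-Q_{sx}|\le C/n$ for all $s,x$, then*
$$\ln\frac{c^{\,nQ_{10}}}{\pi(Q)}=nE(P)\pm O(\log n),$$
*where the hidden constant depends only on $C$ and $c$.*

*Proof.* The function $a\ln a-a$ is bounded on $[0,1]$ and has derivative between $0$ and $\ln n$ on $[1,n]$. By Stirling's formula, $\ln N!=a\ln a-a\pm O(\log n)$ whenever $N,a\in[0,n]$ and $|N-a|\le2C$.

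Apply this to the nine factorials in $\pi(Q)$, taking for $a$ the corresponding quantity of $P$. The linear terms and the terms $n\ln n$ cancel, leaving $-\ln\pi(Q)=nI(P)\pm O(\log n)$. Finally, $|nQ_{10}-nP_{10}|\ln c\le C\ln c$. ∎

## 4 Approximate Monotone Local Search

In this section we prove Lemma 2.4.

### 4.1 Correctness and Cost

Every recorded set lies in $\mathcal F$. If $\mathrm{opt}>n/\beta$, any such set is a $\beta$-approximate solution. Otherwise let $T$ be an optimal set and consider the iteration $k=|T|$, with $\ell=\lfloor(\beta k-t)/\alpha\rfloor$.

With probability $h$, the set $T\setminus X$ is an $\ell$-extension of $X$. In that case $|X\cup Y|\le t+\alpha\ell\le\beta k$ with probability at least $\frac12$. So all repetitions fail with probability at most $(1-h/2)^{2/h}<\frac12$.

Iteration $k$ costs $n^{O(1)}W(k)$, so it remains to bound $W(k)$.

**Lemma 4.1.** *$W(k)\le n^{O(1)}e^{\rho n}$ for every $k\le n/\beta$.*

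*Proof.* Choose $(\alpha,c)\in\mathcal L$ and a table $P$ of density $k/n$ with $D(P)\le0$ and $E(P)\le\rho$. Let $Q$ be the table of density $k/n$ with
$$nQ_{10}=\ell:=\lfloor nP_{10}\rfloor,\qquad nQ_{01}=\lfloor nP_{01}\rfloor .$$
It is the table of a pair of sets, and $D(Q)\le D(P)\le0$. By (1), the integer $t_0=nQ_{\bullet1}$ is at most $t:=\lfloor\beta k-\alpha\ell\rfloor$.

We have $\ell\le(\beta k-t)/\alpha<\ell+1$. A uniform $t$-set contains a uniform $t_0$-set, so $h_\alpha(k,t)\ge\pi(Q)$. Lemma 3.1 now gives $W(k)\le c^{\ell+1}/\pi(Q)\le n^{O(1)}e^{nE(P)}$. ∎

### 4.2 Derandomization

Write $\pi_y=\binom ky\binom{n-k}{t-y}/\binom nt$ for the probability that a uniform $t$-set meets a fixed $k$-set in exactly $y$ elements.

**Theorem 4.2** ([EKMNS22, Theorem 4.2]). *Let $n\ge k\ge y\ge1$ and $n-k+y\ge t\ge y$. In time $2^{o(n)}/\pi_y$ one can deterministically construct a family of at most $2^{o(n)}/\pi_y$ subsets of $U$ of size $t$, such that every $k$-set meets some member in at least $y$ elements.*

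DetAMLS (Algorithm 3 of [EKMNS24]) differs from AMLS only in Step 2. It chooses an integer $y\ge k-(\beta k-t)/\alpha$ maximizing $\pi_y$, and lets $X$ run through the family of Theorem 4.2. If $y=0$, a single $t$-set serves as the family.

In the iteration $k=\mathrm{opt}$, some $X$ satisfies $|T\setminus X|\le k-y\le\ell$, so the output is correct as above. Since $\pi_y\ge h/(n+1)$, iteration $k$ costs $2^{o(n)}W(k)$. Lemma 4.1 completes the proof of Lemma 2.4. ∎

## 5 Lower Bounds

In this section we prove Lemma 2.5. Fix $\kappa\in(0,1/\beta)$; no hidden constant below depends on $\kappa$. Let $k$ be the integer with $k<\kappa n\le k+1$, and put $m=\lfloor\beta k\rfloor+1\le n$. A query $(X,\ell)$ to the oracle $(\alpha,c)$ *exposes* a $k$-set $T$ if
$$|X|+\alpha\ell<m\quad\text{and}\quad|T\setminus X|\le\ell .$$

**Lemma 5.1.** *A fixed query $(X,\ell)$ to the oracle $(\alpha,c)$ exposes a uniformly random $k$-set with probability at most $n^{O(1)}\,c^\ell\,e^{-nR_{\alpha,c}(\kappa)}$.*

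*Proof.* Let $Q$ be the table of $(T,X)$ for an exposed $T$. Put $j=nQ_{10}\le\ell$ and $z=nQ_{01}$. Then
$$z+(\alpha-1)j=|X|+\alpha j-k<(\beta-1)k+1 .$$
Write $a_+=\max\{a,0\}$. Let $P$ be the table of density $\kappa$ with $nP_{01}=(z-1)_+$ and $nP_{10}=(j-\frac1{\alpha-1})_+$; if $\alpha=1$, take $nP_{10}=j$. This table exists because $j\le k\le\kappa n$ and $(z-1)_+\le n-k-1\le(1-\kappa)n$. Moreover,
$$nP_{01}+(\alpha-1)nP_{10}=(z-1)_++\big((\alpha-1)j-1\big)_+\le\big(z+(\alpha-1)j-1\big)_+\le(\beta-1)\kappa n .$$
Hence $D(P)\le0$, and so $E(P)\ge R_{\alpha,c}(\kappa)$.

The entries of $P$ and $Q$ differ by $O(1/n)$, so Lemma 3.1 gives $\pi(Q)\le n^{O(1)}c^{\ell}e^{-nR_{\alpha,c}(\kappa)}$. The table $Q$ is determined by $j$, and summing over the at most $n+1$ values of $j$ proves the lemma. ∎

*Proof of Lemma 2.5.* We use the instances of [EKMNS24]. Let $\mathcal F_0$ consist of all sets of size at least $m$. For a $k$-set $T$, let $\mathcal F_T$ consist of $\mathcal F_0$ and all supersets of $T$.

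The *default answer* to $(X,\ell)$ is a fixed set of $(m-|X|)_+$ elements outside $X$. The oracles for $\mathcal F_0$ always give the default answer. The oracles for $\mathcal F_T$ answer $T\setminus X$ if the query exposes $T$, and give the default answer otherwise.

These deterministic oracles are valid. Every answer completes $X$ to a member of the family. If $|X|+\alpha\ell\ge m$, the default answer has size at most $\alpha\ell$. If $|X|+\alpha\ell<m$, then $X$ has no $\ell$-extension in $\mathcal F_0$, and it has one in $\mathcal F_T$ only if the query exposes $T$. In that case the answer has size at most $\ell$.

Consider a $\beta$-approximation of cost $B$ on $n$ elements, and fix its random bits. On $\mathcal F_0$ it makes a fixed sequence of queries of total cost at most $B$, and outputs a set of size at least $m>\beta k$. If none of these queries exposes $T$, the run on $\mathcal F_T$ is identical, and it fails because $\mathcal F_T$ has optimum at most $k$.

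By Lemma 5.1 and a union bound, the algorithm succeeds on $\mathcal F_T$, for a uniformly random $T$, with probability at most
$$n^{O(1)}\cdot B\cdot\exp\Big(-n\min_{(\alpha,c)\in\mathcal L}R_{\alpha,c}(\kappa)\Big).$$
Averaged over the random bits, the success probability is at least $\frac12$. Solving for $B$ and taking the supremum over $\kappa$ gives $B\ge n^{-O(1)}e^{\rho n}$. ∎

## 6 Evaluating the Running Time: Duality and Concavity

In this section we prove Lemma 2.6 and Theorem 2.3. In Sections 6.1 and 6.2 we fix $\alpha,c,\beta\ge1$ and write $R=R_{\alpha,c}$.

### 6.1 Duality

For $\lambda>0$, let
$$\gamma(\lambda)=\frac{1-e^{-\lambda}}{1-e^{-\alpha\lambda}/c}\in(0,1],\qquad f(\lambda)=\frac{e^{(\beta-1)\lambda}}{\gamma(\lambda)},\qquad g(\lambda)=\frac{e^{(\beta-\alpha)\lambda}}{c}.$$
Note that $g/f=\gamma\, e^{(1-\alpha)\lambda}/c\le\gamma$. Let $K$ be the set of pairs $(p,r)$ of positive reals such that, for some $\lambda>0$,
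$$p\,f(\lambda)\le1\quad\text{and}\quad p\,g(\lambda)+r\le1.\tag{3}$$
For $0<\kappa<1$, define
$$\Psi(\kappa,p,r)=\kappa\ln\frac p\kappa+(1-\kappa)\ln\frac r{1-\kappa},\qquad G(\kappa)=\sup_{(p,r)\in K}\Psi(\kappa,p,r).$$

We use the minimax theorem in the following form [Sio58]. If $Z\subseteq\mathbb R^4$ is compact and convex, $J$ is an interval, and $L\colon Z\times J\to\mathbb R$ is continuous, convex in its first argument and concave in its second, then $\min_Z\sup_JL=\sup_J\min_ZL$.

**Lemma 6.1.** *We have $G(\kappa)\le R(\kappa)$ for $0<\kappa<1$, with equality if $\kappa<1/\beta$.*

*Proof.* Given $(p,r,\lambda)$ satisfying (3), define the weights
$$w_{11}=p\,e^{(\beta-1)\lambda},\qquad w_{01}=r\,e^{-\lambda},\qquad w_{10}=p\,g(\lambda),\qquad w_{00}=r .$$
Their column sums $\sigma_x=w_{0x}+w_{1x}$ are
$$\sigma_0=p\,g(\lambda)+r,\qquad\sigma_1=e^{-\lambda}\sigma_0+(1-e^{-\lambda})\,p\,f(\lambda).$$
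Thus $\sigma_0,\sigma_1\le1$, and both equal $1$ if both inequalities in (3) are tight.

For every table $P$ of density $\kappa$,
$$\sum_{s,x}P_{sx}\ln w_{sx}=\kappa\ln p+(1-\kappa)\ln r-\lambda D(P)-P_{10}\ln c .$$
By the definition of $I(P)$, this is equivalent to
$$E(P)+\lambda D(P)=\Psi(\kappa,p,r)+\sum_{s,x}P_{sx}\ln\frac{P_{sx}}{P_{\bullet x}\,w_{sx}}.\tag{4}$$
Since $\sum_{s,x}P_{\bullet x}w_{sx}\le1$, the last sum is non-negative by Gibbs' inequality. So $D(P)\le0$ implies $E(P)\ge\Psi(\kappa,p,r)$, which proves $G(\kappa)\le R(\kappa)$.

Now let $\kappa<1/\beta$. With $P$ ranging over all tables of density $\kappa$, the minimax theorem gives
$$R(\kappa)=\min_P\sup_{\lambda>0}\big(E(P)+\lambda D(P)\big)=\sup_{\lambda>0}\min_P\big(E(P)+\lambda D(P)\big).$$
It therefore suffices to find, for each $\lambda>0$, a table of density $\kappa$ with $E(P)+\lambda D(P)\le G(\kappa)$.

*Case 1: $\gamma(\lambda)\ge\kappa$.* Take $p=\min\{1/f(\lambda),\,\kappa/g(\lambda)\}$ and $r=1-p\,g(\lambda)>0$. Then (3) holds, $\sigma_0=1$ and $w_{10}\le\kappa$.

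- If $p=1/f(\lambda)$, then $\sigma_1=1$ and $w_{11}=\gamma(\lambda)\ge\kappa$. Choose any $\tau\in[0,1]$ with $\tau w_{11}+(1-\tau)w_{10}=\kappa$.
- Otherwise $w_{10}=\kappa$. Choose $\tau=0$.

Either way, $P_{s1}=\tau w_{s1}$ and $P_{s0}=(1-\tau)w_{s0}$ define a table of density $\kappa$ with $P_{sx}=P_{\bullet x}w_{sx}$. The sum in (4) vanishes, so $E(P)+\lambda D(P)=\Psi(\kappa,p,r)\le G(\kappa)$.

*Case 2: $\gamma(\lambda)<\kappa$.* The function $\gamma$ is continuous and tends to $1$ at infinity, so $\gamma(\lambda')=\kappa$ for some $\lambda'>\lambda$. Apply Case 1 to $\lambda'$. Since $g/f\le\gamma$, we get $p=1/f(\lambda')$ and $w_{11}=\kappa$, so we may choose $\tau=1$. The resulting table has $D(P)=1-\beta\kappa>0$. Hence $E(P)+\lambda D(P)\le E(P)+\lambda'D(P)\le G(\kappa)$. ∎

### 6.2 Concavity

Recall that if $F$ is convex on $(0,\infty)$, then its *perspective* $(p,\mu)\mapsto p\,F(\mu/p)$ is jointly convex on $(0,\infty)^2$.

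*Proof of Lemma 2.6.* The function $g$ is convex. For $f$, let $q(x)=\ln(1-e^{-x})$, so that $q''(x)=-1/(4\sinh^2(x/2))$. Since $\ln f=(\beta-1)\lambda+q(\alpha\lambda+\ln c)-q(\lambda)$, we get
$$(\ln f)''=\frac1{4\sinh^2\frac\lambda2}-\frac{\alpha^2}{4\sinh^2\frac{\alpha\lambda+\ln c}2}\ \ge\ 0,$$
because $\sinh\frac{\alpha\lambda+\ln c}2\ge\sinh\frac{\alpha\lambda}2\ge\alpha\sinh\frac\lambda2$. So $\ln f$ is convex, and hence so is $f$.

Substituting $\lambda=\mu/p$ in (3) shows that $K$ is a projection of the set
$$\{(p,r,\mu)\in(0,\infty)^3:\ p\,f(\mu/p)\le1,\ \ p\,g(\mu/p)+r\le1\}.$$
This set is convex, so $K$ is convex.

The function $\Psi$ is jointly concave in $(\kappa,p,r)$, as $-\Psi$ is a sum of two perspectives of $-\ln$. Maximizing a jointly concave function over a convex set in some of its variables preserves concavity. Thus $G$ is concave, and $R=G$ on $(0,1/\beta)$ by Lemma 6.1. ∎

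### 6.3 Computing the Base

**Lemma 6.2.** *Let $F$ be concave on a bounded interval $J$, with $\sup F-\inf F\le M$, and let $0<\eta<M$. Then $N=O(1+\log(M/\eta))$ rounds of ternary search, using evaluations of $F$ with error at most $\eta$, determine $\sup F$ with error at most $4\eta$.*

*Proof.* If $J$ is a point, evaluate $F$ there. Otherwise put $\theta=\eta/M$ and choose $N$ with $(2/3)^N<\theta$. In each round, evaluate $F$ at the two trisection points of the current interval. Name them $x_1,x_2$ so that the estimate at $x_1$ is not the larger one, and discard the outer third next to $x_1$. At the end, return the largest estimate $v$ seen. Clearly $v\le\sup F+\eta$.

In each round $F(x_1)-F(x_2)\le2\eta$. By concavity, every point $x$ discarded in that round satisfies $F(x)\le F(x_1)+2\eta\le v+3\eta$.

Now let $x^*\in J$. By concavity, $F\ge F(x^*)-\eta$ on the interval $(1-\theta)x^*+\theta J$. This interval is longer than the final one, so it contains a discarded point. Hence $F(x^*)\le v+4\eta$. ∎

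*Proof of Theorem 2.3.* Assume $\varepsilon\le1$, and put $\eta=\varepsilon/1000$ and $M=\max_{(\alpha,c)\in\mathcal L}c$. Then $0\le E\le\ln(2c)\le M$ for every oracle.

For fixed $\kappa$ and $(\alpha,c)$, the feasible tables form the polygon
$$0\le P_{10}\le\kappa,\qquad0\le P_{01}\le1-\kappa,\qquad P_{01}+(\alpha-1)P_{10}\le(\beta-1)\kappa .$$
Since $E$ is convex on this polygon, its minimum over $P_{01}$ is a convex function of $P_{10}$. At a rational table, $E$ can be evaluated with error $\eta$ in polynomial time, as this takes only a constant number of logarithms of rationals.

Two nested applications of Lemma 6.2, with the sign reversed, therefore evaluate $R_{\alpha,c}(\kappa)$ with error $16\eta$. By Lemma 2.6, $\min_{\mathcal L}R_{\alpha,c}$ is concave on $(0,1/\beta)$. A third application yields $\rho$ with error $64\eta$.

Each search has polynomially many rounds. Its endpoints are obtained from the input and the outer variables by a constant number of rational operations, so all evaluation points have polynomial encoding length. Since $0\le\rho\le\ln2$, exponentiating the estimate gives $e^\rho=\mathsf{best}(\mathcal L,\beta)$ with error at most $\varepsilon$. ∎

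## 7 Better than Brute Force

The main theorems are now proved. We close with the formula for one oracle and its consequences.

*Proof of Theorem 2.7.* By Lemma 6.1, $G=R$ on $(0,1/\beta)$ and $G\le R=0$ on $[1/\beta,1)$. Also $\max_\kappa\Psi(\kappa,p,r)=\ln(p+r)$, attained at $\kappa=p/(p+r)$. So (2) gives
$$\mathsf{best}(\alpha,c,\beta)=\exp\Big(\sup_{0<\kappa<1}G(\kappa)\Big)=\sup_{(p,r)\in K}(p+r).$$
For fixed $\lambda$, the supremum of $p+r$ subject to (3) is $1+\max\{0,(1-g)/f\}$, since $g/f\le1$. With $u=e^{-\lambda}$ we have $(1-g)/f=\varphi(u)$. Finally, $\varphi(u)\to0$ as $u\to1$, so the maximum with $0$ can be dropped. ∎

For example, the formula gives $\mathsf{best}(1,c,1)=2-\frac1c$. It also gives $\mathsf{best}(2,1,\frac32)=\frac{1+\sqrt2}2=1.2071\ldots$, in agreement with the numerical value in [EKMNS24].

For $\beta>1$, the base of approximate brute force [EKMNS22] is
$$\mathsf{brute}(\beta)=1+\frac{(\beta-1)^{\beta-1}}{\beta^\beta}=1+\max_{0\le u\le1}(1-u)u^{\beta-1}.$$
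The next corollary recovers the comparison and monotonicity results of [EKMNS24, Sections 8 and 9].

**Corollary 7.1.** *Let $\beta>1$. Then $\mathsf{best}(\mathcal L,\beta)<\mathsf{brute}(\beta)$ for every $\mathcal L$, and $\mathsf{best}(\alpha,c,\beta)\to\mathsf{brute}(\beta)$ as $c\to\infty$. If $c>1$, then $\mathsf{best}(\alpha,c,\beta)$ is strictly increasing in $\alpha$.*

*Proof.* Additional oracles cannot increase $\mathsf{best}$, so it suffices to consider one. Write
$$\varphi(u)=(1-u)u^{\beta-1}-\frac{(1-u)(1-u^\beta)}{u\,(c\,u^{-\alpha}-1)}.$$
On $(0,1)$, the subtracted term is positive and strictly decreasing in $\alpha$. It tends to $0$ uniformly as $c\to\infty$, which gives the limit.

The function $\varphi$ extends continuously to $[0,1]$ with non-positive values at both ends. So its maximum is either $0$ or attained in $(0,1)$, and in both cases it is below $\mathsf{brute}(\beta)-1$. If $c>1$, then $\varphi>0$ just below $1$. The maximum is then attained in $(0,1)$, and strict monotonicity follows. ∎

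## 8 Conclusion

The optimality of approximate monotone local search follows from one estimate for $2\times2$ tables, and the computability of its base follows from the convexity of the function $f$. It would be interesting to know whether the dual set $K$ also helps with the infinite lists of oracles proposed in [EKMNS24]. An infimum of concave functions is still concave, but the polynomial factors in Sections 4 and 5 depend on the oracles.

## References

- **[Ahl90]** R. Ahlswede. Extremal properties of rate-distortion functions. *IEEE Trans. Inf. Theory* 36(1), 1990.
- **[Ber71]** T. Berger. *Rate Distortion Theory*. Prentice-Hall, 1971.
- **[CB04]** M. Chiang and S. Boyd. Geometric programming duals of channel capacity and rate distortion. *IEEE Trans. Inf. Theory* 50(2):245–258, 2004.
- **[CK81]** I. Csiszár and J. Körner. *Information Theory: Coding Theorems for Discrete Memoryless Systems*. Academic Press, 1981.
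- **[EK24]** B. C. Esmer and A. Kulik. Sampling with a black box: faster parameterized approximation algorithms for vertex deletion problems. arXiv:2407.12654.
- **[EKMNS22]** B. C. Esmer, A. Kulik, D. Marx, D. Neuen and R. Sharma. Faster exponential-time approximation algorithms using approximate monotone local search. *ESA 2022*. arXiv:2206.13481.
- **[EKMNS23]** B. C. Esmer, A. Kulik, D. Marx, D. Neuen and R. Sharma. Approximate monotone local search for weighted problems. arXiv:2308.15306.
- **[EKMNS24]** B. C. Esmer, A. Kulik, D. Marx, D. Neuen and R. Sharma. Optimally repurposing existing algorithms to obtain exponential-time approximations. *SODA 2024*, 314–345. Section and algorithm numbers refer to arXiv:2306.15331.
- **[FGLS19]** F. V. Fomin, S. Gaspers, D. Lokshtanov and S. Saurabh. Exact algorithms via monotone local search. *J. ACM* 66(2), 2019.
- **[Gal68]** R. G. Gallager. *Information Theory and Reliable Communication*. Wiley, 1968.
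- **[Gas26]** S. Gaspers. Monotone local search with sample-dependent running times. arXiv:2611.01774.
- **[GLS88]** M. Grötschel, L. Lovász and A. Schrijver. *Geometric Algorithms and Combinatorial Optimization*. Springer, 1988.
- **[Sio58]** M. Sion. On general minimax theorems. *Pacific J. Math.* 8(1):171–176, 1958.
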